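\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\T}{\mathcal T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\syz}{\operatorname{syz}}
\newcommand{\charac}{\operatorname{char}}
\newcommand{\e}{\operatorname{e}}
\renewcommand{\hat}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded Cohen--Macaulay type]{Gorenstein Rings of Bounded Cohen--Macaulay Type in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
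We determine the excellent Gorenstein local rings of bounded but infinite Cohen--Macaulay type, in equal or mixed characteristic, when the residue field is perfect or has characteristic different from two. In characteristic two there is an infinite family of such rings in every positive even dimension. With no hypothesis on the residue field, we show that a complete hypersurface has bounded but infinite type exactly when the graded stable endomorphism ring of some module is a graded discrete valuation ring, and we list the indecomposable modules. It follows that every Gorenstein local ring of bounded type has countable type. Bounded type ascends to the completion of any Gorenstein local ring. It descends for the excellent ones, but not in general.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

Let $(R,\m,k)$ be a Cohen--Macaulay (CM) local ring of dimension $d\ge1$. The ring has \emph{finite}, respectively \emph{countable}, CM type if its indecomposable maximal Cohen--Macaulay (MCM) modules fall into finitely many, respectively at most countably many, isomorphism classes. It has \emph{bounded} CM type if their multiplicities are bounded. The number of generators $\nu(M)$ of an MCM module satisfies $\nu(M)\le\e(M)\le\e(R)\nu(M)$, so we may bound $\nu$ instead.

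Leuschke and Wiegand showed that the completion of a Gorenstein local ring of bounded CM type is a hypersurface \cite[Prop.~1.8]{LW1}, and they classified the hypersurfaces that occur in the following situation.

\begin{thm}[\cite{LW1}, as restated in {\cite[\S3]{LW3}}]\label{old}
Let $k$ be algebraically closed of characteristic different from $2$. Then $R=k[[x_0,\dots,x_d]]/(f)$ has bounded but infinite CM type if and only if $R\cong k[[x_0,\dots,x_d]]/(g+x_2^2+\dots+x_d^2)$ with $g=x_1^2$ or $g=x_0x_1^2$.
\end{thm}

These are the singularities A$_\infty$ and D$_\infty$ of Buchweitz, Greuel and Schreyer \cite{BGS}. The proof descends to dimension one through Kn\"orrer's double branched covers \cite{Kn}, and for this it needs a coefficient field in which $2\ne0$. In dimension one the classification holds over every field \cite{LW1}, and it extends to all CM local rings containing an infinite field \cite{LW2}. In characteristic two, the hypersurfaces of \emph{finite} CM type over an algebraically closed field were found by Greuel and Kr\"oning \cite{GK}, and Solberg \cite{So} proved periodicity for the passage from $f$ to $f+uv$. In mixed characteristic, Svoray \cite{Sv} recently showed that a hypersurface with fewer than $|k|$ indecomposable MCM modules has an equation of ADE, A$_\infty$ or D$_\infty$ shape; there $k$ is infinite and $\charac k\ne2$. We know of no earlier classification for bounded type in mixed characteristic, or in characteristic two beyond dimension one.

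Our main result covers both cases. The \emph{radical} of a quadratic form $q$ on a $k$-vector space $U$, with polar form $b$, is the subspace $\{u\mid q(u)=0,\ b(u,U)=0\}$. We call $q$ \emph{nondegenerate} if its radical is zero. We will often assume that
\begin{equation}\tag{$*$}
\charac k\ne2\quad\text{or}\quad k\text{ is perfect.}
\end{equation}

\begin{thm}\label{main}
Let $(R,\m,k)$ be an excellent Gorenstein local ring of dimension $d\ge1$ satisfying $(*)$. Then $R$ has bounded but infinite CM type if and only if $\hat R\cong S/(f)$, where $(S,\n)$ is a complete regular local ring with a regular system of parameters $x_0,\dots,x_d$, and either
\begin{enumerate}
\item[(A)] $f=q(x_1,\dots,x_d)$, or
\item[(D)] $f=q(x_1,\dots,x_{d-1})+x_d(b_1x_1+\dots+b_{d-1}x_{d-1})+x_0x_d^2$, with $b_i\in\n$.
\end{enumerate}
In both cases $q$ is a quadratic form with coefficients in $S$ whose reduction modulo $\n$ is nondegenerate.
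\end{thm}

The ring need not contain a field. When $\charac k=2$ the $b_i$ cannot always be removed, and they produce infinitely many new rings (Corollary~\ref{chartwo}). The theorem fails for \emph{every} field $k$ that violates $(*)$ (Example~\ref{exotic}). For such fields we obtain no list of equations, but Theorem~\ref{structure} gives a necessary and sufficient condition, and a list of the indecomposable modules, for all residue fields. We do not address the classification of rings of finite CM type.

The proof does not reduce the dimension. After preliminaries in \S1, we show in \S2 that bounded but infinite type forces the Auslander--Reiten component of the residue field to be a ray, and that the inverse limit along this ray is an MCM module from which all the others are built. In \S3 we read the equation off from this module. In \S4 we compare $R$ with $\hat R$. Whether bounded CM type descends from the completion was left open in \cite[\S2]{LW3}; we show that it does for excellent Gorenstein rings, and that it does not in general.

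Several ingredients are borrowed. Subadditive functions come from Happel, Preiser and Ringel \cite{HPR}, and Dieterich \cite{Di} applied them to isolated singularities. Limits along rays are familiar for Artin algebras; see \cite{Kr}. The link with Clifford algebras is due to Buchweitz, Eisenbud and Herzog \cite{BEH} (see also \cite{Dy}), and the use of the ideal of entries of a matrix factorization goes back to \cite{BGS}. For the rings in Theorem~\ref{old}, Schreyer \cite{Sc} computed the Auslander--Reiten quivers, and Araya, Iima and Takahashi \cite{AIT} deduced from the known lists that all indecomposables are built from one module and its syzygy. Here we show that boundedness alone forces this structure, and we derive the equations from it.

\section{Matrix factorizations}

Until the end of \S3, $(S,\n,k)$ is a complete regular local ring of dimension $d+1$, and $R=S/(f)$ with $0\ne f\in\n^2$. ``Graded'' means $\mathbb Z/2$-graded, and $\ell$ denotes length over $S$.

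\subsection*{Notation and standard facts}

A \emph{matrix factorization} is a graded free $S$-module $X$ of finite rank with an odd endomorphism $\partial_X$ such that $\partial_X^2=f$. We write $H(X,Z)$ for the homology of $\Hom_S(X,Z)$ under the differential $u\mapsto\partial_Zu-(-1)^{|u|}u\partial_X$, and we put $h(X,Z)=\ell(H(X,Z))$. The even parts of the $H(X,Z)$ are the morphism sets of a Krull--Schmidt triangulated category $\T$, equivalent to the stable category of MCM $R$-modules \cite{Ei}, \cite[Ch.~7]{Yo}. Its suspension $\Sigma$ reverses parity and corresponds to taking syzygies. We call $X$ and $\Sigma X$ the \emph{shifts} of $X$. If $X$ corresponds to the module $M$, then $H(X,X)=\underline{\End}_R(M)\oplus\Ext^1_R(M,M)$.

We always represent objects by factorizations for which the ideal $I(X)$ generated by the entries of $\partial_X$ lies in $\n$. Then $X$ has rank $2\nu(X)$, where $\nu(X)$ is the number of generators of the corresponding module without free summands. If $X\ne0$, then $f\in I(X)^2$.

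For $X$ indecomposable, $H(X,X)$ is \emph{graded local}: its homogeneous non-units span a proper ideal, its radical. Let $\delta(X)$ be the colength of this ideal. Every non-zero graded $H(X,X)$-module has length at least $\delta(X)$. We write $[Z:X]$ for the number of shifts of $X$ in a decomposition of $Z$ into indecomposables. If $Z$ is a direct sum of $\mu$ shifts of $X$, then $H(Z,Z)$ is a ring of $\mu\times\mu$ matrices over $H(X,X)$, suitably graded, and the two rings have the same lattice of graded ideals.

Let $\T_0$ consist of the objects $X$ with $h(X,X)<\infty$. They correspond to the modules that are locally free on the punctured spectrum. Put $\tau=\Sigma^d$. We use two results of Auslander \cite[Ch.~3]{Yo}.
\begin{enumerate}
\item[(AR1)] For $X\in\T_0$ and $Z\in\T$, the modules $H(X,Z)$ and $H(Z,X)$ have finite length and, up to a shift, are naturally Matlis dual. In particular $h(X,Z)=h(Z,X)$.
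\item[(AR2)] For each indecomposable $X\in\T_0$ there is a triangle $\tau X\to E_X\to X\to\Sigma\tau X$, with $E_X\in\T_0$, that is almost split in $\T$.
\end{enumerate}

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $X$ and $Z$ are non-zero, then $H(X,Z)\ne0$.
\item For $X\in\T_0$ there is a constant $c$ with $h(X,Z)\le c\,\nu(Z)$ for all $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=\Hom_S(X,Z)$. If $L$ were acyclic, then factoring out a regular system of parameters, one element at a time, would show that $L/\n L$ is acyclic. But $L/\n L$ is non-zero and has zero differential. This gives (1).

For (2), take a system of parameters $\mathbf y=y_0,\dots,y_d$ of $S$ annihilating $H(X,X)$. Multiplication by $y_i$ is null-homotopic on $L$, hence on $L/(y_0,\dots,y_{i-1})L$. The homology of this quotient therefore embeds in that of the next one, and $h(X,Z)\le\ell(L/\mathbf yL)=4\nu(X)\nu(Z)\ell(S/(\mathbf y))$.
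\end{proof}

\subsection*{Clifford algebras}

Let $q$ be a quadratic form on a $k$-vector space $U$, and let $U^\perp$ be the kernel of its polar form. The Clifford algebra $C(q)$ is the graded tensor product of a graded central simple algebra \cite[Ch.~IV]{Ku} and $C(q|_{U^\perp})$. If $\charac k\ne2$, the second factor is an exterior algebra. If $\charac k=2$, it is commutative and all its squares lie in $k$. In either case it is graded local, and so:
\begin{enumerate}
\item[(C1)] $C(q)$ has a unique maximal graded ideal.
\end{enumerate}
Suppose $(*)$ holds and $q$ is nondegenerate. Then either $U^\perp=0$, or $\charac k=2$ and $U^\perp$ is a line on which $q\ne0$. Hence:
\begin{enumerate}
\item[(C2)] Under $(*)$, the Clifford algebra of a nondegenerate form is graded simple, and its even central elements lie in $k$.
\end{enumerate}

Now let $I\subseteq\n$ be generated by a regular sequence $y_1,\dots,y_r$, and suppose $f=\sum_{i\le j}a_{ij}y_iy_j$. On the exterior algebra $K_I=\bigwedge S^r$, let $\varepsilon_i$ be multiplication by the $i$th basis vector $e_i$, and let $\iota_i$ be the dual contraction. Put
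\[
\partial=\sum_iy_i\iota_i+\sum_{i\le j}a_{ij}y_j\varepsilon_i,\qquad
\xi_i=\iota_i-\sum_{j\ge i}a_{ij}\varepsilon_j .
\]
Then $\partial^2=f$, each $\xi_i$ anticommutes with $\partial$, and
\begin{equation}\label{cliff}
\xi_i^2=-a_{ii},\qquad \xi_i\xi_j+\xi_j\xi_i=-a_{ij}\quad(i<j).
\end{equation}
The next lemma is standard for $I=\n$ over a field (cf.\ \cite{Dy}); we include the general proof.

\begin{lemma}\label{koszul}
\begin{enumerate}
\item If $I(X)\subseteq I$, then $H(X,K_I)\cong\Hom_S(X,S/I)$. If we write $\partial_X=\sum y_i\partial_i$, then $\xi_i$ acts on homogeneous elements of this module by $v\mapsto\pm v\partial_i$, with a sign independent of $i$.
\item $C_I:=H(K_I,K_I)$ is the Clifford algebra over $S/I$ defined by \eqref{cliff}. It is free of rank $2^r$ over $S/I$.
\item $K_I$ is a direct sum of shifts of one indecomposable object.
\end{enumerate}
\end{lemma}

\begin{proof}
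The projection $K_I\to S/I$ gives a surjection of complexes $\Hom_S(X,K_I)\to\Hom_S(X,S/I)$, whose target has zero differential. On the kernel, the part of the differential that lowers exterior degree is the Koszul differential, which is exact. So the lowest component of a cycle in the kernel can be removed by subtracting a boundary. Repeating this, we see that the kernel is acyclic. Next, let $u=u_0+\sum u_ie_i+\cdots$ be a homogeneous cycle, with $u_0,u_i\in\Hom_S(X,S)$. In exterior degree $0$ the cycle condition reads $\sum y_iu_i=\pm\sum y_iu_0\partial_i$. As the $y_i$ form a regular sequence, $u_i\equiv\pm u_0\partial_i$ modulo $I$. Since $\xi_iu$ projects to $u_i$, we have (1).

Take $X=K_I$ in (1). The product $\xi_{i_1}\cdots\xi_{i_p}$, for $i_1<\dots<i_p$, projects to the functional dual to $\pm e_{i_1}\wedge\dots\wedge e_{i_p}$ plus functionals supported in lower degrees. These form a basis, which proves (2). By (C1) and Nakayama's lemma, $C_I$ has only one maximal graded ideal, and (3) follows.
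\end{proof}

Put $K=K_\n$. Then $K\in\T_0$, $\nu(K)=2^d$, and
\begin{equation}\label{nu}
h(X,K)=2\nu(X)\quad\text{for all }X\in\T.
\end{equation}

\section{Complete hypersurfaces with arbitrary residue field}

A graded module-finite $S$-algebra $\Lambda$, not necessarily commutative, will be called a \emph{graded discrete valuation ring} if it is graded local, has infinite length, and has radical $J=\theta\Lambda$ for some homogeneous $\theta$. This section is devoted to the following theorem, in which $k$ is arbitrary.

\begin{thm}\label{structure}
These conditions on $R=S/(f)$ are equivalent:
\begin{enumerate}
\item $R$ has bounded but infinite CM type.
\item $R$ has infinite CM type, and $\nu$ is bounded on the indecomposable objects of $\T_0$.
\item There is an object $Y\in\T$ such that $\Lambda=H(Y,Y)$ is a graded discrete valuation ring.
\end{enumerate}
Suppose they hold, and let $Y_j$ be the cone of $\theta^j$. Up to shift, the indecomposable objects of $\T$ are $Y,Y_1,Y_2,\dots$, and all of them satisfy $\nu\le2^d$. The singular locus of $R$ is irreducible of dimension one.
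\end{thm}

The implication (1)$\implies$(2) is trivial.

\subsection*{Listing the indecomposables}

Assume (3), and put $\delta=\ell(\Lambda/J)$. The bimodule $J/J^2$ is non-zero and cyclic on the right, so it has length $\delta$. Hence $\theta$ generates it on the left as well, and $J=\Lambda\theta$. Since $\Lambda$ has infinite length, no power of $\theta$ vanishes. Every non-zero homogeneous element can be written both as $\theta^iu$ and as $u'\theta^i$, with $u,u'$ homogeneous units. Thus $\Lambda$ has no homogeneous zero-divisors, its non-zero graded one-sided ideals are the $J^i$, and $\ell(\Lambda/J^i)=i\delta$. A homogeneous matrix over $\Lambda$ can be diagonalized by pivoting on an entry with the least $i$. So every finitely generated graded right $\Lambda$-module is a direct sum of shifts of $\Lambda$ and of the $\Lambda/J^j$.

The next proposition contains (3)$\implies$(1) and the remaining assertions of the theorem.

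\begin{prop}\label{list}
Assume (3).
\begin{enumerate}
\item[(a)] $H(Y,Y_j)=\Lambda/J^j$ and $h(Y_i,Y_j)=2\delta\min(i,j)$. In particular $Y_j\in\T_0$.
\item[(b)] Up to shift, $Y,Y_1,Y_2,\dots$ is a complete list of indecomposables, without repetition.
\item[(c)] For all $Z,Z'$, the map $H(Z,Z')\to\Hom_\Lambda(H(Y,Z),H(Y,Z'))$ is onto.
\item[(d)] The largest value of $\nu$ on an indecomposable is $2^d/\mu$, where $\mu$ is the number of indecomposable summands of $K$.
\item[(e)] The kernel $\p$ of $S\to\Lambda$ is a prime of dimension one, and it defines the singular locus.
\end{enumerate}
\end{prop}

\begin{proof}
Left multiplication by $\theta^j$ is injective, so $H(Y,Y_j)=\Lambda/J^j$. Applying $H(-,Y_j)$ to the triangle defining $Y_i$, we see that $h(Y_i,Y_j)$ is the sum of the lengths of the kernel and cokernel of right multiplication by $\theta^i$ on $\Lambda/J^j$. This proves (a).

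A homogeneous homomorphism $\Lambda/J^j\to H(Y,Z)$ is given by some $u\in H(Y,Z)$ with $u\theta^j=0$, and such a $u$ factors through $Y_j$. So the homomorphism comes from $H(Y_j,Z)$. Given $Z$, decompose $H(Y,Z)$ into cyclic modules. We obtain a morphism to $Z$, from a direct sum of shifts of $Y$ and the $Y_j$, that becomes an isomorphism under $H(Y,-)$. Its cone is zero by Lemma~\ref{basic}(1). The modules $\Lambda$ and $\Lambda/J^j$ are indecomposable and have distinct lengths, so the same lemma gives (b). Statement (c) now follows from the first two sentences of this paragraph.

By Lemma~\ref{koszul}(3), $K$ is a sum of $\mu$ shifts of some $Y_m$. By \eqref{nu} and (a), $\nu(Y_j)=\mu\delta\min(j,m)$ and $\nu(Y)=\mu\delta m/2$. The maximum is $\nu(Y_m)=\nu(K)/\mu$, which is (d).

Finally, $\p$ is prime because $\Lambda$ has no homogeneous zero-divisors. It has dimension one because $\Lambda$ has infinite length while $\Lambda/x\Lambda$ has finite length for $x\notin\p$. The singular locus is the union of the non-free loci of the MCM modules, so (e) follows from (a) and (b).
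\end{proof}

\subsection*{The Auslander--Reiten graph}

For the rest of the section we assume (2) and work toward (3).

Let $X\in\T_0$ be indecomposable and let $Z\in\T$. By (AR2), the cokernel of $H(Z,E_X)\to H(Z,X)$ has length $[Z:X]\delta(X)$. The long exact sequence gives
\begin{equation}\label{mesh}
2h(Z,X)-h(Z,E_X)=2[Z:X]\delta(X).
\end{equation}
Put $a(X,X')=[E_X:X']$. Extend $h$ biadditively to formal differences of objects of $\T_0$, and evaluate it on the pair $2X-E_X$, $2X'-E_{X'}$ in both orders. By \eqref{mesh} and the symmetry of $h$,
\begin{equation}\label{sym}
a(X,X')\delta(X')=a(X',X)\delta(X).
\end{equation}
So the numbers $a(X,X')$ define a locally finite valued graph, possibly with loops, whose vertices are the indecomposables of $\T_0$ up to shift. A positive integer-valued function $g$ on the vertices is \emph{subadditive} if
\[
2g(X)\ge\sum_{X'}a(X,X')g(X')\quad\text{for all }X,
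\]
and \emph{additive} if equality always holds. For $Z\ne0$, Lemma~\ref{basic}(1) and \eqref{mesh} show that $h(Z,-)$ is subadditive, with strict inequality exactly at the summands of $Z$.

Let $\Delta$ be the connected component containing the indecomposable summand of $K$. By \eqref{nu}, $\nu$ is subadditive but not additive on $\Delta$. Recall that the graph $A_\infty$ is the ray $\bullet-\bullet-\bullet-\cdots$ with trivial valuation.

\begin{thm}[{\cite{HPR}, \cite[Theorem 4.5.8]{Be}}]\label{hpr}
A connected valued graph without loops that has a subadditive, non-additive function is a finite Dynkin diagram or $A_\infty$.
\end{thm}

\begin{lemma}\label{ray}
The graph $\Delta$ is $A_\infty$.
\end{lemma}

\begin{proof}
Suppose $\Delta$ is finite. As $R$ has infinite CM type, some indecomposable $Z\in\T$ does not represent a vertex of $\Delta$, and then $g=h(Z,-)$ is additive on $\Delta$. Let $c$ be the minimum of $\nu/g$. The function $\nu-cg$ is non-negative, satisfies the subadditivity inequality, and vanishes somewhere. The inequality forces it to vanish at all neighbors of a zero, hence on all of $\Delta$. Then $\nu$ is additive, a contradiction.

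So $\Delta$ is infinite, and by Theorem~\ref{hpr} it remains to exclude loops. Form the graph with vertices $(X,\pm)$, for $X\in\Delta$, in which $(X,\pm)$ is joined to $(X',\mp)$ with value $a(X,X')$. It has no loops, and $\nu$ induces a subadditive, non-additive function on it. If $\Delta$ had a loop, this graph would be connected, hence equal to $A_\infty$. But changing signs is a non-trivial automorphism, and $A_\infty$ has none.
\end{proof}

By \eqref{sym}, $\delta(X)$ has a constant value $\delta$ on $\Delta$. Put $X_0=0$. We choose representatives $X_1,X_2,\dots$ of the successive vertices, and morphisms $\pi_j\colon X_{j+1}\to X_j$, so that the almost split triangles begin
\begin{equation}\label{tri}
\tau X_j\xrightarrow{(\tau\pi_{j-1},\,\beta_j)}\tau X_{j-1}\oplus X_{j+1}\xrightarrow{(\gamma_j,\,\pi_j)}X_j .
\end{equation}
This can be done inductively: for $j\ge2$ the morphism $\tau\pi_{j-1}$ is irreducible, so it is a component of a minimal left almost split morphism out of $\tau X_j$.

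Let $F=H(Z,-)$. If $[Z:X_j]=0$, then $F$ turns \eqref{tri} into a short exact sequence, that is, into a square that is both a pullback and a pushout. Up to shift we then have
\begin{equation}\label{kercoker}
\ker F\pi_j\cong\ker F\pi_{j-1},\qquad\coker F\pi_j\cong\coker F\pi_{j-1}.
\end{equation}
In particular, if $[Z:X_i]=0$ for all $i\le j$, then $F\pi_1,\dots,F\pi_j$ are surjective, with kernels isomorphic to shifts of $FX_1$. Taking $Z=X_{j+1}$, for which $FX_1\ne0$, we get
\begin{equation}\label{nonzero}
\pi_1\pi_2\cdots\pi_j\ne0\quad\text{for all }j.
\end{equation}

\subsection*{Passing to the limit}

Represent each $\pi_j$ by a map of factorizations, and let $Y=\varprojlim X_j$ be the inverse limit of the underlying graded $S$-modules. Recall that the $\nu(X_j)$ are bounded.

\begin{lemma}\label{limit}
$Y$ is a matrix factorization, and $H(Z,Y)=\varprojlim H(Z,X_j)$ for every $Z\in\T$.
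\end{lemma}

\begin{proof}
For finitely generated modules $N_j$ over the complete ring $S$, Matlis duality gives $\varprojlim N_j=(\varinjlim N_j^\vee)^\vee$. So inverse limits of such modules are exact. It follows, one element at a time, that a regular system of parameters acts as a regular sequence on $Y$ and that $Y/\n Y=\varprojlim X_j/\n X_j$. This space is finite-dimensional, because the ranks of the $X_j$ are bounded. Since $Y\subseteq\prod X_j$ is $\n$-adically separated, it is finitely generated \cite[Theorem 8.4]{Ma}, and therefore free. Finally $\Hom_S(Z,Y)=\varprojlim\Hom_S(Z,X_j)$, and by exactness homology commutes with this limit.
\end{proof}

\begin{lemma}\label{small}
We have $h(X_1,Y)=\delta$. The object $Y$ is indecomposable and is not a shift of any $X_j$.
\end{lemma}

\begin{proof}
Let $F=H(X_1,-)$ and $g_j=h(X_1,X_j)$. By \eqref{mesh}, $2g_1-g_2=2\delta$, and $g_1,g_2,\dots$ is an arithmetic progression. It is positive and bounded by Lemma~\ref{basic}, hence constant. Thus $g_j=2\delta$ for all $j$. The cokernel of $F\pi_1$ has length $\delta$, and by \eqref{kercoker} the same holds for every $F\pi_j$. So each $F\pi_j$ has image of length $\delta$, and Lemma~\ref{limit} gives $h(X_1,Y)\le\delta$.

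The map $FX_{j+1}\to FX_1$ is non-zero. Indeed, its dual under (AR1) sends the identity of $X_1$ to $\pm\pi_1\cdots\pi_j$, which is non-zero by \eqref{nonzero}. As the modules $FX_j$ have finite length, their limit $FY$ is non-zero. Each non-zero summand of $Y$ contributes at least $\delta$ to $h(X_1,Y)$, by Lemma~\ref{basic}(1). So $h(X_1,Y)=\delta$ and $Y$ is indecomposable. The last assertion holds because $g_j\ne\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}, (2)$\implies$(3)]
The ring $\Lambda=H(Y,Y)$ is graded local; let $J$ be its radical. Put $F=H(Y,-)$ and $M_j=FX_j$. These are graded right $\Lambda$-modules. By Lemma~\ref{small} and \eqref{kercoker}, each map $M_{j+1}\to M_j$ is onto, and its kernel is a shift of $M_1$. Since $\Lambda=\varprojlim M_j$, the ring $\Lambda$ maps onto every $M_j$ and has infinite length.

We first show that $M_1$ is simple. It is generated over $\Lambda$ by the projection $p\colon Y\to X_1$. It has length $\delta$, so it is simple as a graded \emph{left} module over $H(X_1,X_1)$. Hence each non-zero homogeneous element has the form $up$, where $u$ is a homogeneous unit of $H(X_1,X_1)$. Then $up\Lambda=uM_1=M_1$, as required. It follows that $M_j$ has composition length $j$.

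Next we show by induction that $M_j$ is uniserial. Suppose this holds for $M_j$. The map $(F\tau\pi_{j-1},F\beta_j)$ is injective, and its first component has non-zero kernel and so kills the simple socle. Therefore $F\beta_j$ is injective on the socle, and hence injective. Its image is a maximal graded submodule of $M_{j+1}$. Being a quotient of $\Lambda$, the module $M_{j+1}$ has only one such submodule, so it is uniserial too.

The kernels of the maps $\Lambda\to M_j$ form a descending chain with zero intersection, and $\Lambda/J^2$ has finite length. By Chevalley's lemma, $J^2$ contains one of these kernels. Then $\Lambda/J^2$ is uniserial, $J/J^2$ is cyclic, and $J=\theta\Lambda$ by Nakayama's lemma.
\end{proof}

\section{The equations}

Here we prove Theorem~\ref{main} for complete rings and then examine characteristic two more closely.

\begin{thm}\label{equations}
Assume $(*)$. Then $S/(f)$ has bounded but infinite CM type if and only if $f$ has the form {\rm(A)} or {\rm(D)} for some regular system of parameters of $S$.
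\end{thm}

\subsection*{Finding the singular curve}

The main point is to show that $S/I(Y)$ is a discrete valuation ring. This is where $(*)$ is needed.

\begin{lemma}\label{half}
Assume $(*)$. Let $q$ be a quadratic form on $U$ with radical $W$. Let $A$ be a graded quotient of $C(q)$ such that $\dim A=\frac12\dim C(q)$ and the graded ideals of $A$ form a chain. Then $W_0=\ker(U\to A)$ is a line, and $\dim W\le2$.
\end{lemma}

\begin{proof}
Choose a complement $U'$ of $W$ and put $C'=C(q|_{U'})$. Then $C(q)$ is the graded tensor product of $C'$ and $\bigwedge W$. By (C2), $C'$ embeds in $A$, and $W\ne0$. The Clifford relations give $W_0\subseteq W$. Hence $\dim A\le 2^{-\dim W_0}\dim C(q)$, and $\dim W_0\le1$.

For $\xi\in W$ the right ideal $\xi A$ is two-sided. Choose $\xi$ so that it is largest. Then $WA=\xi A$, so $A=C'+\xi A$. Since $\xi^2=0$, we get $\xi A=\xi C'$. If $\xi A=0$, then $W_0=W$ and we are done.

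Otherwise $z\mapsto\xi z$ is injective on $C'$, since its kernel is a proper graded ideal. Thus $A=C'\oplus\xi C'$, which forces $\dim W=2$. Extend $\xi$ to a basis $\xi,\eta$ of $W$. In $A$ we have $\eta=\xi z$ for an even $z\in C'$. For $u\in U'$,
\[
0=u\eta+\eta u=\xi(zu-uz).
\]
So $z$ is central in $C'$, and $z\in k$ by (C2). Hence $0\ne\eta-z\xi\in W_0$.
\end{proof}

\begin{lemma}\label{line}
Assume $(*)$, and let $Y$ be as in Theorem~\ref{structure}(3). Let $I\supseteq I(Y)$ be generated by a system of parameters $y_0,\dots,y_d$ of $S$, and write $f=\sum_{i\le j}a_{ij}y_iy_j$. Then
\[
\dim_k I/(I(Y)+\n I)=1,
\]
and the reduction modulo $\n$ of the form $\sum a_{ij}T_iT_j$ has a radical of dimension at most $2$.
\end{lemma}

\begin{proof}
Put $\lambda=\ell(S/I)$. The object $K_I$ lies in $\T_0$, so it is a sum of, say, $\mu$ shifts of some $Y_j$. Thus $N=H(Y,K_I)$ is a sum of $\mu$ shifts of $\Lambda/J^j$. Write $\n\Lambda+J^j=J^s$, so that $N/\n N$ is a sum of $\mu$ shifts of $\Lambda/J^s$. By Lemma~\ref{koszul}(1), $N$ is free over $S/I$, and therefore $j=\lambda s$. Computing the length of $C_I$ by Lemma~\ref{koszul}(2) and by Proposition~\ref{list}(a), we get $2^{d+1}\lambda=2\mu^2\delta j$. Hence
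\[
\mu^2\delta s=2^d .
\]

Let $A$ be the image of $C_I/\n C_I$ in $\End_k(N/\n N)$. By Proposition~\ref{list}(c), $C_I$ maps onto $\End_\Lambda(N)$. So $A$ is the ring of $\mu\times\mu$ matrices over $\Lambda/J^s$. Its graded ideals form a chain, and its dimension is $2^d$, half that of the Clifford algebra $C_I/\n C_I$. Lemma~\ref{half} gives the assertion about the radical. It also shows that the elements $\sum c_i\xi_i$, $c_i\in k$, that annihilate $N/\n N$ form a line.

Write $\partial_Y=\sum y_i\partial_i$. By Lemma~\ref{koszul}(1), $\sum c_i\xi_i$ annihilates $N/\n N$ if and only if $\sum c_i\partial_i\equiv0$ modulo $\n$. This says that the functional $y_i\mapsto c_i$ on $I/\n I$ vanishes on $I(Y)$. So the dual of $I/(I(Y)+\n I)$ is a line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equations}]
Suppose $R$ has bounded but infinite CM type. By Lemma~\ref{line} with $I=\n$, there is a regular system of parameters $t,x_1,\dots,x_d$ such that $I(Y)$ contains $\p=(x_1,\dots,x_d)$. If $I(Y)\ne\p$, then $I(Y)=(t^n,x_1,\dots,x_d)$ for some $n$, and the lemma fails for $I=I(Y)$. So $I(Y)=\p$, and
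\[
f=\sum_{1\le i\le j\le d}a_{ij}x_ix_j .
\]
Let $W\subseteq k^d$ be the radical of the reduction of this quadratic form. If we regard it as a form in $d+1$ variables, its radical is $W\oplus k$, so $\dim W\le1$ by Lemma~\ref{line}. If $W=0$ we have (A).

Suppose $\dim W=1$. After a linear change of the $x_i$, we may assume that $a_{id}\in\n$ for all $i\le d$, and that the form in $x_1,\dots,x_{d-1}$ is nondegenerate modulo $\n$. The algebra $C=C_\p$ is free over the discrete valuation ring $V=S/\p$. So $K_\p$ has no summand in $\T_0$, and it is a sum of shifts of $Y$. The non-zero graded ideals of $C$ are therefore the powers of its graded radical $\mathfrak J$.

By \eqref{cliff} and (C2), $\mathfrak J=\xi_dC+tC$. This is strictly larger than $tC$, so $tC\subseteq\mathfrak J^2$, and $\mathfrak J=\xi_dC$ by Nakayama's lemma. Consequently
\[
tC\subseteq\mathfrak J^2=\xi_d\mathfrak J=\xi_d^2C=a_{dd}C .
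\]
Thus $a_{dd}$ generates the maximal ideal of $V$. Taking $x_0=a_{dd}$, we have (D).

Conversely, let $f$ have the form (A) or (D), and put $\p=(x_1,\dots,x_d)$ and $C=C_\p$. In case (A), $C/x_0C$ is graded simple by (C2). In case (D), $\xi_d^2=-x_0$, and $\xi_d$ anticommutes with the other $\xi_i$ modulo $x_0$. So $\xi_dC$ is a two-sided ideal containing $\n C$, and $C/\xi_dC$ is graded simple. In both cases the graded radical $\mathfrak J$ of $C$ is a principal right ideal, whence $\ell(\mathfrak J/\mathfrak J^2)\le\ell(C/\mathfrak J)$.

By Lemma~\ref{koszul}(3), $C$ is a matrix ring over $\Lambda=H(Y,Y)$ for an indecomposable $Y$. So $\Lambda$ has infinite length, and its radical satisfies $\ell(J/J^2)\le\ell(\Lambda/J)$. Hence $J$ is a principal right ideal, and Theorem~\ref{structure} applies.
\end{proof}

If $\charac k\ne2$, we can diagonalize $q$ over $S$ and complete the squares, which changes $x_0$ only by an element of $\n^2$. The two forms become
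\[
u_1x_1^2+\dots+u_dx_d^2\qquad\text{and}\qquad u_1x_1^2+\dots+u_{d-1}x_{d-1}^2+x_0x_d^2,
\]
with units $u_i\in S$. This recovers Theorem~\ref{old}. The units do not appear in \cite[Theorem 1.1]{LW1}, but over a general field they are needed, as $x_1^2+x_2^2-x_3^2-x_4^2$ over $\mathbb R$ shows.

\subsection*{Characteristic two}

The ring $\mathbb Z_2[[y,z]]/(y^2+z^2)$, over the $2$-adic integers, has bounded but infinite CM type. Indeed, with $w=y+z$ its equation is $w^2-2wy+2y^2$, which has the form (D) with $x_0=2$. On the other hand $\mathbb Z_2[[y,z]]/(y^2-z^2)$ is singular along both $(y,z)$ and $(2,y-z)$, so its CM type is unbounded. In equal characteristic we have normal forms.

\begin{cor}\label{chartwo}
Let $k$ be algebraically closed of characteristic $2$. Up to isomorphism, the rings $k[[x_0,\dots,x_d]]/(f)$ of bounded but infinite CM type are given, without repetition, by the following equations.
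\begin{enumerate}
\item For $d$ odd: $f=g+x_2x_3+\dots+x_{d-1}x_d$, where $g=x_1^2$ or $g=x_0x_1^2$.
\item For $d$ even: $f=g+x_3x_4+\dots+x_{d-1}x_d$, where $g$ is one of
\[
x_1x_2,\qquad x_2^2+x_0x_1^2,\qquad x_2^2+x_0^rx_1x_2+x_0x_1^2\quad(r=1,2,\dots).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Up to the order of the variables, each equation has the form (A) or (D). Conversely, suppose $f$ has one of these forms. By Hensel's lemma, $q$ is a sum of hyperbolic planes and at most one term $ux^2$, with $u$ a unit. Dividing by $u$ and rescaling, we may take $u=1$. In case (D), the identity
\begin{equation}\label{absorb}
xy+bx+cy=(x+c)(y+b)-bc
\end{equation}
absorbs the terms $b_ix_ix_d$ that involve hyperbolic variables, and changes $x_0$ by an element of $\n^2$. This settles all cases except (D) with $d$ even. There, after renumbering, $f=x_2^2+bx_1x_2+x_0x_1^2+P$, with $b\in\n$ and $P=x_3x_4+\dots+x_{d-1}x_d$.

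Write $b=vx_0^r+\sum_{i\ge1}c_ix_i$, where $r\ge1$ and $v$ is a unit or zero. Replace $x_0$ by $x_0+c_1x_2$, and absorb the terms with $i\ge3$ into $P$ by \eqref{absorb}. All the terms left over lie in $\n x_2^2$, so
\[
f=ux_2^2+vx_0^rx_1x_2+x_0x_1^2+P
\]
for a unit $u$. Dividing by $u$ and rescaling, we again make $u=1$. If $v\ne0$, Hensel's lemma gives a unit $\beta$ with $v\beta^{2r-1}=1$. Substituting $\beta^2x_0$ for $x_0$ and $\beta^{-1}x_1$ for $x_1$ makes $v=1$.

In every case $\p=(x_1,\dots,x_d)$ defines the singular locus. The associated graded ring of $R$ along $\p$ determines the quadratic form $f$ over $k[[x_0]]$, up to isometry and a unit factor. Its reduction modulo $x_0$ distinguishes (A) from (D). In case (D) with $d$ even, the determinant of its polar form is $0$ or $x_0^{2r}$, which distinguishes the remaining rings.
\end{proof}

Finally we show that $(*)$ cannot be weakened.

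\begin{eg}\label{exotic}
Let $k$ be any imperfect field of characteristic $2$, choose $a\in k\setminus k^2$, and put
\[
S=k[[x,y,u,v]],\qquad f=x^2+ay^2+vu^2+av^3 .
\]
We claim that $R=S/(f)$ has bounded but infinite CM type, although its singular locus is not regular. Adjoin square roots $\alpha$ of $a$ and $s$ of $v$ to get $B=k(\alpha)[[x,y,u,s]]$, which is free of rank $4$ over $S$. The element $\omega=x+\alpha y+su+\alpha s^3$ satisfies $\omega^2=f$. Let $Y=B\oplus B$ with $\partial_Y=\omega\sigma$, where $\sigma$ interchanges the even and odd summands.

Let $D_1,D_2$ be the $S$-linear derivations $\partial/\partial\alpha$ and $\partial/\partial s$ of $B$, and let $\rho$ be the projection of $Y$ onto its even part. Then $\End_S(Y)$ is a free left module over $B[\sigma]$ on the eight square-free monomials in $D_1,D_2,\rho$. Its differential is $B[\sigma]$-linear and lowers the degree of these monomials. The part that lowers degree by exactly one is $\sigma$ times the Koszul differential on
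\[
D_1\omega=y+s^3,\qquad D_2\omega=u+\alpha s^2,\qquad\omega .
\]
Together with $s$, these elements form a regular system of parameters of $B$. So the Koszul complex is exact in positive degrees, and filtering by degree gives
\[
H(Y,Y)=\bigl(B/(D_1\omega,D_2\omega,\omega)\bigr)[\sigma]=k(\alpha)[[s]][\sigma]/(\sigma^2-1).
\]
As $\sigma$ is odd, this is a graded discrete valuation ring with $\theta=s$, and Theorem~\ref{structure} applies.

By Proposition~\ref{list}(e), the coordinate ring of the singular locus is the image $k[[s^2,\alpha s^2,s^3,\alpha s^3]]$ of $S$. This ring does not contain $\alpha$, so it is not normal. If $R$ had an equation of the form (A) or (D), its singular locus would contain the regular curve $x_1=\dots=x_d=0$ and, being irreducible, would equal it.
\end{eg}

\section{Ascent and descent}

We now remove the assumption of completeness. In \cite{LW2}, ascent of bounded CM type is proved for excellent isolated singularities, and both ascent and descent are proved for one-dimensional rings containing an infinite field. The rings that concern us have non-isolated singularities in arbitrary dimension.

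\begin{thm}\label{updown}
Let $R$ be a Gorenstein local ring of dimension $d\ge1$.
\begin{enumerate}
\item If $R$ has bounded (respectively finite) CM type, so has $\hat R$.
\item If $\hat R$ has finite CM type, so has $R$.
\item If $\hat R$ has bounded CM type and $R$ is excellent, then $R$ has bounded CM type.
\end{enumerate}
\end{thm}

The statements about finite type are known, and are included because they come with the proof. In each part $\hat R$ is a hypersurface by \cite[Prop.~1.8]{LW1}. We may assume it is singular, and we use the notation of \S\S1--2 for $\hat R$.

Call an object of $\T$ \emph{extended} if it is the completion of an MCM $R$-module. For finitely generated $R$-modules, $M$ is a direct summand of $N$ if and only if $\hat M$ is a direct summand of $\hat N$ \cite[(1.2)]{Wi}. It follows that if $Z$ and $Z\oplus Z'$ are extended, so is $Z'$. Let $G$ be the free abelian group on the isomorphism classes of indecomposables of $\T$, modulo the subgroup generated by the extended objects. Then $Z$ is extended if and only if its class $[Z]\in G$ is zero. The non-free indecomposable MCM $R$-modules correspond to the non-zero extended objects with no proper non-zero extended summand. This way of treating descent is modeled on \cite[\S3]{LW2}, where a class group plays the role of $G$.

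\begin{proof}
(1) Let $M$ be a non-free indecomposable MCM $\hat R$-module that is locally free on the punctured spectrum. Choose a system of parameters $\mathbf y$ of $\hat R$ annihilating $\underline{\End}(M)$. In the singularity category, $M/\mathbf yM$ is an iterated cone of zero maps, so $M$ is a direct summand of $\syz^d_{\hat R}(M/\mathbf yM)$; cf.\ \cite[\S2]{Ta}. This syzygy is extended, since $M/\mathbf yM$ has finite length. By the Krull--Schmidt theorem, $M$ is a summand of the completion of an indecomposable MCM $R$-module. So $\nu$ is bounded on the indecomposables of $\T_0$, and $\hat R$ has bounded CM type by Theorem~\ref{structure}. If $R$ has finite CM type, then $\T_0$ has only finitely many indecomposables. This rules out condition (3) of that theorem, so $\hat R$ has finite CM type.

(2) Suppose for the moment only that the indecomposables of $\T$ have finitely many classes $g_1,\dots,g_s$ in $G$. By Dickson's lemma, the equation $\sum n_ig_i=0$ has finitely many minimal non-zero solutions in $\mathbb N^s$. Hence the completion of an indecomposable MCM $R$-module has a bounded number of indecomposable summands. This gives (2), and it reduces (3) to showing that there are finitely many classes.

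(3) By (2) we may assume that $\hat R$ has infinite CM type. Its singularity is then not isolated, and since $R$ is excellent, $R_{\mathfrak q}$ is singular for some prime $\mathfrak q\ne\m$. Put $M=\syz^d_R(R/\mathfrak q)\oplus\syz^{d+1}_R(R/\mathfrak q)$. Since $M_{\mathfrak q}$ is not free, $\hat M\cong Y\oplus\Sigma Y\oplus Z$ in $\T$ for some $Z$.

Let $i\equiv j\pmod 2$. Then $\theta^i$ and $\theta^j$ have the same parity, and together with the identity of $Z$ they define an element $u$ of $E=\underline{\End}(\hat M)$ whose cone is $Y_i\oplus\Sigma Y_j$. This cone lies in $\T_0$, so $\m^bE\subseteq uE$ for some $b$. Choose $u'\in\underline{\End}_R(M)$ congruent to $u$ modulo $\m^{b+1}E$. Then $u'=u(1+v)$ with $v\in\m E$, so $u$ and $u'$ have isomorphic cones. The cone of $u'$ is extended, and therefore $[Y_i]+[\Sigma Y_j]=0$. Thus $[Y_i]$ and $[\Sigma Y_i]$ depend only on the parity of $i$, and there are at most six classes.
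\end{proof}

Descent can fail without excellence. As in the example in \cite[\S3]{LW2}, we use a theorem of Heitmann \cite{He}: a complete local ring of depth at least two that contains a field is the completion of a local unique factorization domain.

\begin{eg}\label{nodescent}
Let $R$ be a local unique factorization domain with $\hat R=\mathbb C[[x,y,z]]/(xy)$. Then $\hat R$ has bounded CM type, and we claim that $R$ does not. Here $Y$ corresponds to $\hat R/(x)$, we have $\Lambda=\mathbb C[[z]]$, and $\Sigma Y_j$ corresponds to the ideal $(x,z^j)$.

The ideal $(x,y)$ of $\hat R$ is $(x)\oplus(y)$. Hence $Y_j\oplus\Sigma Y_j$ is the stable class of a syzygy of the finite length module $\hat R/(x,y,z^j)$, and so it is extended. Morphisms between extended objects of $\T_0$ are defined over $R$, since they form modules of finite length; so their cones are extended. The octahedral axiom gives a triangle $Y_1\to Y_{j+1}\to Y_j\xrightarrow{w}\Sigma Y_1$. The morphism $Y_j\oplus\Sigma Y_j\to\Sigma Y_1\oplus Y_1$ whose only non-zero component is $w$ has cone $\Sigma Y_{j+1}\oplus Y_j\oplus Y_1$. It follows that $[Y_j]=j[Y_1]=-[\Sigma Y_j]$ in $G$.

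The class $[Y_1]$ has infinite order. Otherwise a direct sum of $n\ge1$ copies of $(x,z)$ would be extended. Since $R$ is factorial, its determinant on the punctured spectrum would be trivial. But this determinant is the line bundle defined by $(x,z^n)$, and an MCM module over $\hat R$ that is trivial on the punctured spectrum is free, which $(x,z^n)$ is not.

Consequently $Y_n\oplus(\Sigma Y_1)^{\oplus n}$ is extended, and none of its proper non-zero summands is. So $R$ has an indecomposable MCM module of rank $n+1$ for every $n\ge1$.
\end{eg}

\section{Summary}

We collect our conclusions in one statement, which contains Theorem~\ref{main}.

\begin{thm}\label{summary}
Let $(R,\m,k)$ be a Gorenstein local ring of dimension $d\ge1$.
\begin{enumerate}
\item If $R$ has bounded CM type, then $\hat R$ is a hypersurface of bounded CM type whose singular locus has dimension at most one, and both $R$ and $\hat R$ have countable CM type.
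\item Suppose $R$ is excellent. Then the following are equivalent:
\begin{enumerate}
\item $R$ has bounded but infinite CM type.
\item $\hat R$ is a hypersurface with a matrix factorization $Y$ such that $H(Y,Y)$ is a graded discrete valuation ring.
\end{enumerate}
If $(*)$ holds, they are also equivalent to:
\begin{enumerate}
\item[(c)] $\hat R\cong S/(f)$ with $f$ of the form {\rm(A)} or {\rm(D)}.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
In (1), $\hat R$ is a hypersurface of bounded CM type by \cite[Prop.~1.8]{LW1} and Theorem~\ref{updown}. If its CM type is finite, it has at most an isolated singularity by Auslander's theorem \cite[Ch.~4]{Yo}. Otherwise Theorem~\ref{structure} applies. Countability passes to $R$ because modules with isomorphic completions are isomorphic. For (2), combine Theorems~\ref{updown}, \ref{structure} and \ref{equations}.
\end{proof}

The bound of $2^d$ generators in Theorem~\ref{structure} was obtained in \cite[Theorem 3.3]{LW1} for power series over a field of characteristic different from two. Proposition~\ref{list}(d) gives the exact value for every complete hypersurface of bounded but infinite CM type. We record it for algebraically closed residue fields. For the rings of Theorem~\ref{old} it can also be derived from Kn\"orrer periodicity.

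\begin{cor}
Let $R=S/(f)$ be complete, with $k$ algebraically closed. The largest number of generators required by an indecomposable MCM $R$-module is $2^{\lceil d/2\rceil}$ in case {\rm(A)} and $2^{\lfloor d/2\rfloor+1}$ in case {\rm(D)}.
\end{cor}

\begin{proof}
Modulo its graded radical, $H(K,K)$ is the Clifford algebra of a nondegenerate form in $r$ variables, where $r=d$ in case (A) and $r=d-1$ in case (D). This is a matrix ring of size $2^{\lfloor r/2\rfloor}$ over a graded division ring. So $K$ has $\mu=2^{\lfloor r/2\rfloor}$ indecomposable summands, and Proposition~\ref{list}(d) gives the result.
\end{proof}

\end{document}
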